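# Sharp propagation of chaos in total variation for Hawkes processes with age and leaky memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmutz proved propagation of chaos at rate $N^{-1/2}$, on bounded time intervals, for age and leaky memory dependent Hawkes processes. We show that the law of the whole trajectories of $k$ out of $N$ neurons is within $Ck/N$ of its limit in total variation, provided the firing rate has a Lipschitz derivative in the input. The rate may vanish, and no regularity in the age or the memory is needed. For input regularity $\beta\in[1,2]$ the bound is $CkN^{-\beta/2}$, and it is optimal for every $\beta$. Under weak coupling, the bound $Ck/N$ holds uniformly in time for spike trains in a moving window. The main tool is a general inequality: an exchangeable law with bounded entropy relative to a product law has $k$-marginals within $O(k/N)$ of independence.

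## 1. Setting and results

We write $\nu F=\int F\,d\nu$, $\|P-Q\|=\sup_A|P(A)-Q(A)|$, and $\mathrm{KL}(P|Q)$ for relative entropy. All spaces are standard Borel and all functions are measurable.

### 1.1 The model

The path of a neuron is $\omega=(\xi,Z)$. Here $\xi$ is an initial datum and $Z$ is a locally finite set of spikes in $(0,\infty)$, identified with its counting measure. The paths $\omega_{<t}$ and $\omega_{\le t}$ keep only the spikes in $(0,t)$ and $(0,t]$.

We are given a rate $\lambda_t(\omega,x)\ge0$ that depends on $\omega$ only through $\omega_{<t}$. We are also given an output
$$Y_t(\omega)=H_t(\xi)+\int_{(0,t)}h_{t,s}(\omega)\,Z(ds),$$
where $h_{t,s}(\omega)$ depends only on $\omega_{<s}$. Let $\xi^i$ be i.i.d., and let $\pi^i$ be independent unit Poisson measures on $\mathbb R_+^2$, independent of the $\xi^i$. The network $\omega^i=(\xi^i,Z^i)$, $i\le N$, is
$$Z^i(dt)=\int_0^\infty \mathbf 1_{\{z\le\lambda_t(\omega^i,X_t)\}}\pi^i(dt,dz),\qquad X_t=\hat\mu Y_t,\qquad \hat\mu=\frac1N\sum_{j=1}^N\delta_{\omega^j}.\tag{1}$$
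Let $\mu^y$ be the law of one neuron driven by a deterministic input $y$ in place of $X$. The mean-field limit is $\mu=\mu^x$, where
$$x_t=\mu^xY_t.\tag{2}$$
Let $P_T^{N,k}$ be the law of $(\omega^1_{\le T},\dots,\omega^k_{\le T})$, and $\mu_T$ the law of $\omega_{\le T}$ under $\mu$.

The **age and leaky memory (ALM) model** of [S] is a special case. A neuron has a state $V_t=(A_t,M_t)\in\mathbb R_+\times\mathbb R^d$, with $V_0$ part of $\xi$. Between spikes, $A$ grows at unit speed and $M$ follows the flow $\Phi_t$ of a vector field. At a spike, $(a,m)$ jumps to $(0,\gamma(m))$. The rate and kernel are
$$\lambda_t(\omega,x)=f(V_{t-},x),\qquad h_{t,s}(\omega)=h(t-s,V_{s-}).$$
The trajectory of $V$ is a function of $\omega$, so total variation bounds for $\omega$ apply to it.

We use two assumptions.

* **(A)** $\lambda_t(\omega,0)\le\Lambda$, and $\lambda_t(\omega,\cdot)$ is $L$-Lipschitz. Also $|h_{t,s}|\le\bar h(t-s)$ for a finite-valued $\bar h\in L^2_{\rm loc}(\mathbb R_+)$, and $t\mapsto\mathbb EH_t(\xi)^2$ is locally bounded.
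* **(A$_\beta$)**, for $1<\beta\le2$: $\partial_x\lambda_t(\omega,\cdot)$ exists and is $(\beta-1)$-Hölder with constant $L'$. Condition (A$_1$) is void.

The hypotheses of [S, Theorem 1] imply (A). They also require $f$ and $h$ to be bounded and Lipschitz in $(a,m)$, which (A) does not.

### 1.2 Best previous results

* Schmutz [S, Theorem 1] couples one ALM neuron to its limit with mean error $O(N^{-1/2})$ on bounded time intervals. Under extra contraction assumptions the estimate is pathwise [S, Theorem 3].
* The same rate is known for nonlinear Hawkes processes (Delattre, Fournier and Hoffmann [DFH]) and age-dependent ones (Chevallier [C1]; see also [RDL]). These couplings give $O(k/\sqrt N)$ in total variation. Fluctuations are described in [C2, HS].
* For a class of Markov mean-field jump processes, Lim and Zhang [LZ] bound the $N$-particle relative entropy by $O(1)$. This gives $O(\sqrt{k/N})$ in total variation at a fixed time. They remark that the sharp rate appears to need new ideas.
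* The sharp rate, $(k/N)^2$ in entropy and hence $k/N$ in total variation, is known for diffusions: see Lacker [L], Lacker and Le Flem [LL], and, for smooth non-pairwise interactions, Arnese and Lacker [AL]. The last paper notes that it is unclear how to pass sharply from global to local bounds.
* For long times, Fonte and Schmutz [FS] prove exponential stability of the ALM limit equation for $d=1$ under weak coupling. Agathe-Nerine [AN] controls Hawkes networks without age or memory up to times polynomial in $N$.

### 1.3 New results

**Theorem 1.** Assume (A) and (A$_\beta$) for some $\beta\in[1,2]$. Then (1) does not explode and (2) has a unique locally bounded solution. For every $T$ there is $C_T$ such that, for all $1\le k\le N$,
$$\big\|P_T^{N,k}-\mu_T^{\otimes k}\big\|\le C_T\,\frac{k}{N^{\beta/2}}.\tag{3}$$
Moreover, if $F=Y_t$ with $t\le T$, or if $F$ is any function of $\omega_{\le T}$ with $|F|\le1$, then
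$$\|\hat\mu F-\mu F\|_{L^2}\le C_TN^{-1/2},\qquad|\mathbb E\hat\mu F-\mu F|\le C_TN^{-\beta/2}.\tag{4}$$

For $\beta=2$ the rate in (3) is $k/N$. Both the rate and the regularity it requires are optimal.

**Proposition 2.**

(a) For each $\beta\in[1,2]$ there is a model satisfying (A$_\beta$) and the hypotheses of [S, Theorem 1] such that, for all $T>0$ and $1\le k\le N$,
$$\|P_T^{N,k}-\mu_T^{\otimes k}\|\ge\tfrac1{12}\big(1-e^{-TkN^{-\beta/2}/4}\big),\qquad\mathrm{KL}(P_T^{N,k}|\mu_T^{\otimes k})=\infty.$$

(b) For the linear Hawkes network with rate $1+X_t$, $h=1$, $H=0$ and $T=\log2$, the distance in (3) is at least $k/(40N)$ for all $1\le k\le N$.

By (a), no relative entropy version of (3) holds in this generality.

For long times we consider the ALM model. The memory lies in a subset of $\mathbb R^d$ stable under $\Phi_t$ and $\gamma$, and $|\cdot|$ is any norm. All constants below are positive.

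* **(B1)** $\Phi_t$ is $e^{-\alpha t}$-Lipschitz, $\gamma$ is $1$-Lipschitz, and $|\gamma(m)-m|\le J$.
* **(B2)** $\sigma\chi(a)\le f(a,m,x)\le\Lambda\chi(a)$, where $0\le\chi\le1$ and $\chi=1$ on $[a_*,\infty)$. The function $f$ is $L_m$-Lipschitz in $m$ and $L$-Lipschitz in $x$, and $\partial_xf$ is $L'$-Lipschitz in $x$.
* **(B3)** $h(t,\cdot)$ is bounded by $\bar h(t)$ and is $\bar h(t)$-Lipschitz in $m$, with $\bar h\in L^1\cap L^2(\mathbb R_+)$ finite-valued. Also $M_0$ is bounded and $\sup_t\mathbb EH_t^2<\infty$.

Condition (B2) allows an absolute refractory period. Both memory mechanisms in [S] satisfy (B1). For Erlang kernels, $\gamma$ is a translation and the stable linear flow contracts a suitable norm. For Tsodyks–Markram synapses with parameter $U$, use the norm $|m_1|/U+|m_2|$ on $[U,1]\times[0,1]$.

**Theorem 3.** Assume (B1)–(B3). There is $\varepsilon_0>0$, depending only on $\alpha,J,\sigma,\Lambda,a_*,L_m$, such that the following holds if $L\|\bar h\|_{L^1}\le\varepsilon_0$. Fix $\tau>0$. Let $W_t$ be the spike train restricted to $(t,t+\tau]$, and $\mu_{W_t}$ its law under $\mu$. Then, for all $1\le k\le N$,
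$$\sup_{t\ge0}\big\|\mathrm{Law}(W_t^1,\dots,W_t^k)-\mu_{W_t}^{\otimes k}\big\|\le C_\tau\frac kN.\tag{5}$$
Moreover, (4) holds with $\beta=2$ and a constant independent of time for $F=Y_t$. The same is true for $F=\varphi(V_t)$, for any fixed bounded $\varphi$ that is Lipschitz in $m$ uniformly in $a$.

Both theorems rest on an inequality that involves no dynamics.

**Theorem 4.** Let $P$ be an exchangeable law on $E^N$, with marginals $P^{(k)}$. For every law $\nu$ on $E$ and every $k\le N$,
$$\big\|P^{(k)}-(P^{(1)})^{\otimes k}\big\|\le3456\,\frac kN\;\Theta\big(\mathrm{KL}(P|\nu^{\otimes N})\big),\qquad\Theta(u):=\sqrt u+u.$$

When the entropy is $O(1)$, the usual argument by subadditivity and Pinsker's inequality gives only $\sqrt{k/N}$. Theorem 4 applies to any such global bound, including that of [LZ]. It reduces sharp chaos in total variation to an estimate for one particle.

To my knowledge, Theorem 4, Theorem 3, and the rate (3) for $\beta>1$ are new. The last is new even for nonlinear Hawkes processes without age or memory.

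## 2. Proof of Theorem 4

**Lemma 5.** If $\nu R=0$ and $\|R\|_{L^p(\nu)}\le bp$ for all integers $p\ge2$, then $|QR|\le9b\,\Theta(\mathrm{KL}(Q|\nu))$ for every law $Q$ of finite relative entropy.

*Proof.* Let $0<s\le1/2$. Since $p^p\le e^pp!$,
$$\nu e^{\pm sR/(eb)}\le1+\sum_{p\ge2}s^p\le e^{2s^2}.$$
The Donsker–Varadhan inequality $QG\le\mathrm{KL}(Q|\nu)+\log\nu e^G$ gives $|QR|\le eb(\mathrm{KL}/s+2s)$. Take $s=\min(\sqrt{\mathrm{KL}},1/2)$; the case $\mathrm{KL}=0$ is trivial. ∎

We shall apply Lemma 5 to a $U$-statistic minus its linear part. Ritzwoller and Syrgkanis [RS] bound the $L^p$ norm of the $m$-th Hoeffding component by $p(Cpk/N)^{m/2}$, for sub-exponential kernels and $2\log N\le p\le cN/k$. For bounded kernels, we need to remove both the leading factor $p$ and the restriction $p\ge2\log N$.

We do so by tensorising a one-variable inequality with a complex parameter, in the manner of Beckner [Be]; see [KLLM] for related inequalities. Hoeffding decompositions have been used to deduce correlation estimates from $L^2$ bounds on densities, for example in [DJ].

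Fix an integer $p\ge2$ and define the convex function
$$B(w)=|1+w|^p-1-p\,\mathrm{Re}\,w,\qquad w\in\mathbb C.$$

**Lemma 6.** If $\eta\in\mathbb C$ and $|\eta|\le1/(4p)$, then $0\le B(\eta w)\le3p|\eta|^2B(w)$ for all $w$.

*Proof.* Put $r=|w|$. Bernoulli's inequality with exponent $p/2$ and Taylor's formula give
$$\tfrac p2r^2\le B(w)\le\tfrac{p(p-1)}2r^2(1+r)^{p-2}.$$
If $r\le4$, then $(1+|\eta|r)^{p-2}\le e$, and the claim follows.

If $r>4$, then $1+pr\le pr^2/2\le B(w)$, so $2B(w)\ge|1+w|^p\ge(3r/4)^p$. Also $1+|\eta|r\le3r/8$. Hence
$$B(\eta w)\le\tfrac{p(p-1)}2|\eta|^2\cdot\tfrac{16}9\,2^{2-p}(3r/4)^p\le\tfrac{16}9p|\eta|^2B(w),$$
because $(p-1)2^{2-p}\le1$. ∎

In the rest of this section, $\mu$ is any law on $E$. Add a point $*$ to $E$, fix $\epsilon\in(0,1]$, and put $\mu_\epsilon=(1-\epsilon)\delta_*+\epsilon\mu$. For bounded $u:E\cup\{*\}\to\mathbb C$ and $z\in\mathbb C$, define
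$$\mathsf T_zu(y)=\mu_\epsilon u+z\epsilon\,(u(y)-\mu u)\quad(y\in E),\qquad r_p=\frac1{8\max(\sqrt{p\epsilon},\,p\epsilon)}.$$

**Lemma 7.** If $|z|\le r_p$, then $\|\mathsf T_zu\|_{L^p(\mu)}\le\|u\|_{L^p(\mu_\epsilon)}$.

*Proof.* Put $\eta=2z\epsilon$. Then $|\eta|\le1/(4p)$ and $3p|\eta|^2\le\epsilon$. If $\mu_\epsilon u=0$, then
$$\mu|\mathsf T_zu|^p\le|\eta|^p\mu|u|^p\le\epsilon\,\mu|u|^p\le\mu_\epsilon|u|^p.$$
Otherwise, rescale so that $u=1+w$ with $\mu_\epsilon w=0$. By convexity of $B$ and Lemma 6,
$$\begin{aligned}\mu|\mathsf T_zu|^p&=1+\mu B\big(\tfrac\eta2(w-\mu w)\big)\le1+\tfrac12\mu B(\eta w)+\tfrac12\mu B(-\eta w)\\&\le1+\epsilon\,\mu B(w)\le1+\mu_\epsilon B(w)=\mu_\epsilon|u|^p.\qquad∎\end{aligned}$$

Let $\phi:E^k\to[-1,1]$ be symmetric, and let $U(y)=\binom Nk^{-1}\sum_{|I|=k}\phi(y_I)$ on $E^N$. Write $\Pi_i$ for integration of the $i$-th variable against $\mu$. The Hoeffding decomposition is $U=\sum_mU_m$, where
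$$U_m=\sum_{|I|=m}\prod_{i\in I}(1-\Pi_i)\prod_{i\notin I}\Pi_i\,U.$$

**Proposition 8.** For all integers $p\ge2$, we have $\|U-U_0-U_1\|_{L^p(\mu^{\otimes N})}\le768\,pk/N$.

*Proof.* Take $\epsilon=k/N$. For $y\in(E\cup\{*\})^N$, let $S=\{i:y_i\ne*\}$. Let $\bar\phi(y)$ be the average of $\phi(y_I)$ over the $k$-subsets $I$ of $S$, with $\bar\phi(y)=0$ if $|S|<k$. Then $|\bar\phi|\le1$.

We have $\mathsf T_1u(y)=(1-\epsilon)u(*)+\epsilon u(y)$. So $\mathsf T_1^{\otimes N}$ averages over independent erasures of the coordinates, and
$$\mathsf T_1^{\otimes N}\bar\phi=qU,\qquad q=\mathbb P(\mathrm{Bin}(N,k/N)\ge k)\ge\tfrac12.$$
The last inequality holds because a binomial law with integer mean has that mean as a median [KB].

Since $\mathsf T_z=(\Pi+z(1-\Pi))\mathsf T_1$, it follows that $\mathsf T_z^{\otimes N}\bar\phi=q\sum_mz^mU_m$. Apply Lemma 7 to one coordinate at a time, using Fubini's theorem. This gives $\|\sum_mz^mU_m\|_p\le2$ for $|z|\le r_p$. By Cauchy's formula,
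$$\|U_m\|_p\le2r_p^{-m}.$$
If $p\epsilon\le1/256$, then $r_p\ge2$ and $\sum_{m\ge2}\|U_m\|_p\le4r_p^{-2}=256p\epsilon$. Otherwise $r_p^{-1}\le128p\epsilon$, and
$$\|U-U_0\|_p+\|U_1\|_p\le2+256p\epsilon\le768p\epsilon.\qquad∎$$

*Proof of Theorem 4.* Take $\mu=P^{(1)}$ and $R=U-U_0-U_1$. Then $\mu^{\otimes N}R=0$ and $PU_1=0$, so $PR=P^{(k)}\phi-\mu^{\otimes k}\phi$. Also
$$\mathrm{KL}(P|\nu^{\otimes N})=\mathrm{KL}(P|\mu^{\otimes N})+N\,\mathrm{KL}(\mu|\nu)\ge\mathrm{KL}(P|\mu^{\otimes N}).$$
By exchangeability, the total variation distance is half the supremum of $|PR|$ over symmetric $\phi$ with $|\phi|\le1$. Lemma 5 and Proposition 8 give the result, with constant $9\cdot768/2=3456$. ∎

## 3. Linear statistics of the network

Assume (A) and (A$_\beta$), and fix $T$. Put $\lambda'=\partial_x\lambda$ if $\beta>1$. If $\beta=1$, put $\lambda'=0$ and $L'=L$. In both cases $|\lambda'|\le L$ and
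$$|\lambda_t(\omega,x+u)-\lambda_t(\omega,x)-u\lambda_t'(\omega,x)|\le L'|u|^\beta.\tag{6}$$

### 3.1 Two tools

Fix a bounded input $y$ on $[0,T]$, and put $\ell_t(\omega)=\lambda_t(\omega,y_t)$. This rate is bounded. Let $F$ be a bounded function of $\omega_{\le T}$, or $F=Y_t$ with $t\le T$.

Let $\mathsf K_sF(\omega)$ be the mean of $F$ when $\omega_{\le s}$ is kept and then continued with rate $\ell$. This is defined for every $\omega$, even one that is impossible under $\mu^y$. The effect of one extra spike at time $s$ is
$$D_sF(\omega)=\mathsf K_sF(\omega_{<s}+\delta_s)-\mathsf K_sF(\omega_{<s}).$$
We need the classical martingale representation in a form valid for every path.

**Lemma 9.** For all $\omega$ and all $0\le r\le t\le T$,
$$\mathsf K_tF(\omega)-\mathsf K_rF(\omega)=\int_{(r,t]}D_sF(\omega)\,\big(Z(ds)-\ell_s(\omega)\,ds\big).$$

*Proof.* Suppose first that $\omega$ has no spike after $r$. For $s\ge r$, conditioning on the first new spike gives
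$$\mathsf K_sF(\omega)=e^{-\int_s^T\ell_v(\omega)dv}F(\omega)+\int_s^T\ell_u(\omega)e^{-\int_s^u\ell_v(\omega)dv}\,\mathsf K_uF(\omega+\delta_u)\,du.$$
This is absolutely continuous in $s$, with derivative $-\ell_sD_sF$. For a general path, this describes $s\mapsto\mathsf K_sF(\omega)$ between spikes. At a spike $s$, the jump is $D_sF(\omega)$ by definition. ∎

**Lemma 10.** Let $u,\kappa\ge0$ be integrable on $[0,T]$, and let $c,\theta\ge0$. Suppose that $u\le c+L\kappa*u$ on $[0,T]$ and that $L\int_0^Te^{-\theta s}\kappa(s)ds\le1/2$. Then $u(t)\le2ce^{\theta t}$.

*Proof.* The function $v(t)=(e^{-\theta t}u(t)-2c)_+$ satisfies $v\le(Le^{-\theta\cdot}\kappa)*v$. So $\int v\le\frac12\int v$. Hence $v=0$ almost everywhere, and then everywhere. ∎

### 3.2 Well-posedness

*The network.* Construct (1) spike by spike, and let $T_n$ be the time of the $n$-th spike of the network. The function $u_n(t)=\mathbb E|X_t|\mathbf 1_{t\le T_n}$ is integrable on $[0,T]$ and satisfies
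$$u_n(t)\le\mathbb E|H_t|+\int_0^t\bar h(t-s)(\Lambda+Lu_n(s))\,ds.$$
By Lemma 10, $u_n\le C_T$ uniformly in $n$ and $N$. Thus $n\,\mathbb P(T_n\le T)\le NC_T$. So there is no explosion, and $\mathbb E\lambda_t(\omega^1,X_t)\le C_T$.

*The limit.* Let $c=\sup_{t\le T}|\mathbb EH_t|+\Lambda\int_0^T\bar h$. Then $|\mu^yY_t|\le c+L(\bar h*|y|)(t)$. For large $\theta$, the map $y\mapsto(\mu^yY_t)_t$ therefore preserves the set $\{y:|y_t|\le2ce^{\theta t}\}$. By Lemma 10, this set contains every bounded fixed point.

On this set the rates are bounded by some $\Lambda_T$. Contributions of spikes before $s$ cancel in $D_sY_t$, so
$$|D_sY_t|\le\kappa(t-s)\mathbf 1_{s<t}\tag{7}$$
with $\kappa=\bar h+2\Lambda_T\int_0^T\bar h$. Integrating the identity of Lemma 9 for the input $y$ against $\mu^{y'}$ gives
$$|\mu^{y'}Y_t-\mu^yY_t|\le L(\kappa*|y'-y|)(t).$$
The map is thus a contraction in an exponentially weighted supremum norm, and (2) has a unique solution.

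From now on, $\ell$, $\mathsf K$ and $D$ refer to the input $x$, and $\Delta_t=X_t-x_t$.

### 3.3 Variance and bias

Define
$$[F]=\mathrm{Var}(\mathsf K_0F)^{1/2}+\inf_g\big(\|g\|_{L^1[0,T]}+\|g\|_{L^2[0,T]}\big).$$
The infimum is over *majorants*, that is, functions $g$ with $|D_sF(\omega)|\le g(s)$ for all $s,\omega$. Put
$$G_s^F=\lambda_s'(\cdot,x_s)\,D_sF,\qquad[[F]]=[F]+\int_0^T[G_s^F]\,ds,$$
where the last integral is an upper integral. The next argument is in the spirit of weak error expansions [CST].

**Proposition 11.** Suppose that $\mathbb E\lambda_t(\omega^1,X_t)\le c_1$ and $[[Y_t]]\le c_1$ for $t\le T$. Suppose also that (7) holds for some $\kappa$ and $\theta\ge0$ with $L\int_0^Te^{-\theta s}\kappa(s)ds\le1/2$. Then
$$\|\hat\mu F-\mu F\|_2\le C[F]N^{-1/2},\qquad|\mathbb E\hat\mu F-\mu F|\le C[[F]]N^{-\beta/2},$$
where $C$ depends only on $c_1,L,L'$ and $e^{\theta T}$.

*Proof.* Apply Lemma 9 to each neuron and average:
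$$\hat\mu F-\mu F=\mathcal M(F)+\int_0^T\frac1N\sum_iD_sF(\omega^i)\big(\lambda_s(\omega^i,X_s)-\lambda_s(\omega^i,x_s)\big)ds,\tag{8}$$
where
$$\mathcal M(F)=\frac1N\sum_i\Big(\mathsf K_0F(\omega^i)-\mu F+\int_0^TD_sF(\omega^i)\big(Z^i(ds)-\lambda_s(\omega^i,X_s)ds\big)\Big).$$
The initial terms are i.i.d. and centred. The martingales have no common jumps, so they are orthogonal. Hence $\mathbb E\mathcal M(F)=0$ and $\|\mathcal M(F)\|_2\le C[F]N^{-1/2}$.

Take $F=Y_t$, for which the left side of (8) is $\Delta_t$. The function $u_n(t)=\|\Delta_t\mathbf 1_{t\le T_n}\|_2$ is integrable, because $\bar h\in L^2_{\rm loc}$. By Minkowski's inequality, $u_n\le CN^{-1/2}+L\kappa*u_n$. Lemma 10 and $n\to\infty$ give $\|\Delta_t\|_2\le CN^{-1/2}$. Inserting this into (8) proves the first bound for every $F$.

Now take expectations in (8) and use (6):
$$\Big|\mathbb E\hat\mu F-\mu F-\int_0^T\mathbb E[\Delta_s\,\hat\mu G_s^F]\,ds\Big|\le C[F]N^{-\beta/2}.$$
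Apply the first bound to the bounded function $G_s^F$. By Cauchy–Schwarz,
$$\big|\mathbb E[\Delta_s\,\hat\mu G_s^F]\big|\le|\mathbb E\Delta_s|\,|\mu G_s^F|+C[G_s^F]/N.$$
Thus, for any majorant $g$,
$$|\mathbb E\hat\mu F-\mu F|\le L\int_0^Tg(s)|\mathbb E\Delta_s|\,ds+C[[F]]N^{-\beta/2}.$$
With $F=Y_t$, Lemma 10 gives $|\mathbb E\Delta_t|\le CN^{-\beta/2}$. Substituting this back proves the second bound. ∎

## 4. Proofs of Theorem 1 and Proposition 2

### 4.1 One neuron

For bounded $F$ we have $[F]\le C_T\|F\|_\infty$. Since $\|G_s^F\|_\infty\le Lg(s)$ for any majorant $g$, it follows that $[[F]]\le C_T[F]$, both for bounded $F$ and for $F=Y_t$. Also $[Y_t]\le C_T$, by (7) and because $\mathsf K_0Y_t-H_t$ is bounded.

Proposition 11 with $\theta$ large now proves (4). In particular, by exchangeability,
$$\|P_T^{N,1}-\mu_T\|\le C_TN^{-\beta/2}.\tag{9}$$

### 4.2 Entropy of point processes

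Put $\Psi(u,v)=u\log(u/v)-u+v$, with $\Psi(0,0)=0$. We use the following consequence of Jacod's likelihood formula [J; Br, Chapter VI].

Let $\tilde\omega^1,\dots,\tilde\omega^N$ be adapted paths with initial data $\xi^i$ and no common spikes. Suppose they have predictable intensities $\tilde\lambda_t^i\le c\,\ell_t(\tilde\omega^i)$ for a constant $c$. Then
$$\mathrm{KL}\big(\mathrm{Law}(\tilde\omega_{\le T})\,\big|\,\mu_T^{\otimes N}\big)\le\sum_i\mathbb E\int_0^T\Psi\big(\tilde\lambda_t^i,\ell_t(\tilde\omega^i)\big)dt.\tag{10}$$
Equality holds if the intensities are predictable for the filtration generated by these paths. The general case follows by projecting the intensities on that filtration and using convexity of $\Psi(\cdot,v)$.

For $u\le cv$, the inequality $\log z\le z-1$ gives
$$\Psi(u,v)\le(u-v)^2/v\le(1+\sqrt c)^2(\sqrt u-\sqrt v)^2.\tag{11}$$
The right side is controlled by a form of Glaeser's inequality [G]. It needs no lower bound on the rate.

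**Lemma 12.** $\big(\sqrt{\lambda_t(\omega,x+u)}-\sqrt{\lambda_t(\omega,x)}\big)^2\le(1+2L')^2|u|^\beta$.

*Proof.* Drop $t,\omega$ from the notation and let $u\neq0$. Put $v=\lambda(x)$ and $r=\max(|u|,v^{1/\beta})$. Since $\lambda(x\pm r)\ge0$, (6) gives $|\lambda'(x)|\le(1+L')r^{\beta-1}$. Hence
$$\delta:=|\lambda(x+u)-v|\le(1+2L')r^{\beta-1}|u|.$$
The quantity to be bounded is at most $\delta$, and also at most $\delta^2/v$ if $v>0$. Use the first bound if $r=|u|$. Otherwise $v=r^\beta$, and we use the second bound with $r^{\beta-2}u^2\le|u|^\beta$. ∎

### 4.3 Proof of (3)

The network may have infinite relative entropy, so we apply Theorem 4 to a modified system. Let $\tilde\omega^i$ be built from the same $\xi^i$ and $\pi^i$, with intensity
$$\tilde\lambda_t^i=\min\big(\lambda_t(\tilde\omega^i,X_t),\,2\ell_t(\tilde\omega^i)\big).$$
Here $X$ is still the field of the original network. The law $\tilde P$ of $(\tilde\omega^i_{\le T})_{i\le N}$ is exchangeable.

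A first disagreement between $\omega^i$ and $\tilde\omega^i$ requires a point $(t,z)$ of $\pi^i$ with $2\ell_t(\omega^i)<z\le\lambda_t(\omega^i,X_t)$. We have $(u-2v)_+\le2(\sqrt u-\sqrt v)^2$. So Lemma 12 and (4) give
$$\mathbb P(\tilde\omega^i_{\le T}\ne\omega^i_{\le T})\le C\int_0^T\mathbb E|\Delta_t|^\beta dt\le C_TN^{-\beta/2}.\tag{12}$$
By (10), (11) and Lemma 12,
$$\mathrm{KL}(\tilde P|\mu_T^{\otimes N})\le CN\int_0^T\mathbb E|\Delta_t|^\beta dt\le C_TN^{1-\beta/2}.$$
Since $N^{1-\beta/2}\ge1$, Theorem 4 yields
$$\|\tilde P^{(k)}-(\tilde P^{(1)})^{\otimes k}\|\le C_TkN^{-\beta/2}.$$
Finally,
$$\|P_T^{N,k}-\mu_T^{\otimes k}\|\le\|P_T^{N,k}-\tilde P^{(k)}\|+\|\tilde P^{(k)}-(\tilde P^{(1)})^{\otimes k}\|+k\|\tilde P^{(1)}-\mu_T\|.$$
The first and last terms are at most $C_TkN^{-\beta/2}$, by (9) and (12). This proves Theorem 1. ∎

**Remark (comparison with [S]).** Build a limit neuron $\bar\omega^1$ from $\xi^1$ and $\pi^1$. It differs from $\omega^1$ on $[0,T]$ with probability at most $L\int_0^T\mathbb E|\Delta_t|dt\le C_TN^{-1/2}$. Under the hypotheses of [S, Theorem 1], Grönwall's lemma bounds $\sup_{t\le T}|M^1_t-\bar M^1_t|$ by $C_T$ times the number of spikes from the first disagreement on. Given a disagreement, this number has mean at most $1+T\|f\|_\infty$. We thus recover the coupling estimate of [S, Theorem 1], and also [S, Theorem 3] without its contraction assumptions.

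[S, Theorem 1] also states the rate $N^{-1/2}$ for the empirical measure in the Wasserstein distance $W_1$. That statement cannot hold in general for $d\ge2$. Indeed, a law with bounded density on $\mathbb R^{d+1}$ is at distance at least $cN^{-1/(d+1)}$ from every measure with $N$ atoms. The first bound in (4) is a dimension-free replacement.

### 4.4 Proof of Proposition 2

(a) Take $f(x)=|x|^\beta/(1+x^2)$ and $h=0$, with constant memory. Let the $H^i$ be independent fair signs, constant in time. Then $x=0$, and the limit neurons never spike.

Given the signs, the neurons of the network are independent Poisson processes of rate $f(X)$, where $X=N^{-1}\sum_iH^i$. By the Paley–Zygmund inequality, $X^2\ge1/(2N)$ with probability at least $1/12$. On that event $f(X)\ge N^{-\beta/2}/4$. The event that one of the first $k$ neurons spikes gives both claims.

(b) Here $X_t\ge0$, and $1+x$ extends from $\mathbb R_+$ to a positive function satisfying (A) and (A$_2$). We have $x_t=e^t-1$. Let $S$ be the number of spikes of the first $k$ neurons up to $T=\log2$. Under $\mu^{\otimes k}$, $S$ is Poisson with mean $k$.

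In the network, $N+\sum_iZ^i((0,t])$ is a Yule process started from $N$, and the spikes receive independent uniform labels. Therefore, with $u=k/N$,
$$\mathbb Ez^S=(1-u(z-1))^{-N}.$$
Choose $|z|=1$ with $\mathrm{Re}\,z=1-1/(8k)$. Under the limit law, $|\mathbb Ez^S|=e^{-1/8}$. In the network,
$$-\log|\mathbb Ez^S|=\frac N2\log\Big(1+\frac{1+u}{4N}\Big)\ge\frac{1+u}8-\frac1{16N}\ge\frac18+\frac u{16}.$$
The total variation distance is thus at least $\frac12e^{-1/8}(1-e^{-u/16})\ge u/40$. ∎

## 5. Proof of Theorem 3

Conditions (B1)–(B3) imply (A) and (A$_2$). In this section, the constants $C,c>0$ never depend on $N$, $k$, $t$ or $T$.

### 5.1 Loss of memory

For states $v=(a,m)$ and $v'=(a',m')$, put $\rho(v,v')=\mathbf 1_{a\ne a'}+|m-m'|$.

**Lemma 13.** Start two neurons from $v,v'$ at time $s$, with the same deterministic input and the same Poisson measure. Let $\zeta$ be the first time at which exactly one of them spikes. Then
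$$\mathbb P(\zeta<\infty)\le C\rho(v,v'),\qquad\mathbb E\rho(V_t,V_t')\le Ce^{-c(t-s)}\rho(v,v'),$$
where $C,c$ depend only on $\alpha,J,\sigma,\Lambda,a_*,L_m$.

*Proof.* We follow the weak Harris argument of [HMS]. Take $s=0$ and $\delta=|m-m'|$. Before $\zeta$, we have $|M_t-M_t'|\le e^{-\alpha t}\delta$. If $a=a'$, the ages agree before $\zeta$, so $\mathbb P(\zeta<\infty)\le L_m\delta/\alpha$. If $a\ne a'$, then $\rho\ge1$. This proves the first claim.

Unmatched spikes occur at rate at most $\Lambda$, and each increases $|M-M'|$ by at most $J$. With $K=J(1+\Lambda/\alpha)$, this gives
$$\mathbb E|M_t-M_t'|\le e^{-\alpha t}\delta+K\,\mathbb P(\zeta<\infty).$$
In particular, $\mathbb E\rho(V_t,V_t')\le C\rho(v,v')$ for all $t$.

Put $r=\alpha/(8L_m)$. Choose $t_0\ge a_*+1$ with $e^{-\alpha t_0}\le\min(1/4,r/(8K))$, and put $\eta=\sigma e^{-\Lambda t_0}\le1$ and $\vartheta=\eta/(4K)$. The function
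$$\mathsf d(v,v')=\min(1,\mathbf 1_{a\ne a'}+\delta/r)+\vartheta\delta$$
is comparable to $\rho$. Write $\mathsf d=\mathsf d(v,v')$ and $\mathsf d_+=\mathbb E\,\mathsf d(V_{t_0},V_{t_0}')$. We claim that $\mathsf d_+\le(1-\eta/4)\mathsf d$.

If $a=a'$ and $\delta\le r$, then $\mathsf d_+\le\mathsf d/4+(1+\vartheta K)L_m\delta/\alpha\le\mathsf d/2$.

In the remaining cases $\mathsf d=1+\vartheta\delta$. If $\delta\ge4K$, then $\vartheta\delta\ge\eta$, and $\mathsf d_+\le1+\vartheta\delta/2\le(1-\eta/4)\mathsf d$.

If $\delta<4K$, consider the event that $(0,t_0]\times[0,\Lambda]$ contains exactly one Poisson point and that this point lies in $(a_*,a_*+1]\times[0,\sigma]$. Its probability is $\eta$. On this event both neurons spike once, simultaneously. At time $t_0$ their ages then agree and $|M-M'|\le r/2$. Hence
$$\mathsf d_+\le1-\eta/2+\vartheta(\delta/4+K)\le(1-\eta/4)\mathsf d.$$
The claim holds for every input, so iteration proves the lemma. ∎

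### 5.2 Uniform bounds for linear statistics

For a function of the state, define the submultiplicative norm
$$\|\varphi\|_*=\|\varphi\|_\infty+\sup_{v\ne v'}\frac{|\varphi(v)-\varphi(v')|}{\sqrt{\rho(v,v')}}.$$
If $\varphi$ is bounded by $b$ and is $b$-Lipschitz in $m$, then $\|\varphi\|_*\le3b$. Comparing $\partial_xf$ with a difference quotient of step $|m-m'|^{1/2}$ shows that $\sup_x\|\partial_xf(\cdot,x)\|_*\le C$.

Let $S_{s,t}\varphi(v)=\mathbb E[\varphi(V_t)\mid V_s=v]$ for the input $x$, and let $\nabla\varphi(a,m)=\varphi(0,\gamma(m))-\varphi(a,m)$. The jump map does not increase $\rho$, and it moves each state by at most $1+J$. Lemma 13 and Jensen's inequality therefore give
$$\|\nabla S_{s,t}\varphi\|_*\le Ce^{-c(t-s)}\|\varphi\|_*.\tag{13}$$

*Functions of the state.* For $F=\varphi(V_{t-})$ we have $D_sF=(\nabla S_{s,t}\varphi)(V_{s-})\mathbf 1_{s<t}$. So $[F]\le C\|\varphi\|_*$. Consequently, for any $F$,
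$$D_sF=\varphi_s(V_{s-})\quad\Longrightarrow\quad[G_s^F]\le C\|\varphi_s\|_*.\tag{14}$$
In particular, $[[\varphi(V_{t-})]]\le C\|\varphi\|_*$.

*The output.* For $s<t$, we have $D_sY_t=\varphi_s(V_{s-})$ with
$$\varphi_s=h(t-s,\cdot)+\int_s^t\nabla S_{s,u}\big(h(t-u,\cdot)f(\cdot,x_u)\big)du.$$
By (13), $\|\varphi_s\|_*\le\kappa(t-s)$, where $\kappa=3\bar h+Ce^{-c\,\cdot}*\bar h\in L^1\cap L^2$. We have $\|\kappa\|_1\le C_1\|\bar h\|_1$, where $C_1$ depends only on the parameters in Lemma 13. Also $|\mathsf K_0Y_t-H_t|\le\Lambda\|\bar h\|_1$. Thus $[[Y_t]]\le C$, by (14).

Set $\varepsilon_0=1/(2C_1)$. Proposition 11 then applies with $\theta=0$, so its constant does not depend on $T$. Since $V_t=V_{t-}$ almost surely, this proves the last two assertions of Theorem 3. In particular,
$$\sup_t\mathbb E\Delta_t^2\le C/N.\tag{15}$$

*Windows.* From now on, fix $t$ and put $T=t+\tau$ and $W=W_t$. Constants may depend on $\tau$.

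Consider $G=\psi(V_t,W)$ with $\sup_w\|\psi(\cdot,w)\|_*\le1$. By the first claim of Lemma 13, the function $v\mapsto\mathbb E[G\mid V_t=v]$ has $\|\cdot\|_*$-norm at most $C$. Using (13) for $s\le t$, and $|D_sG|\le2$ for $s>t$, we get $[G]\le C$.

Now let $F=\phi(W)$ with $|\phi|\le1$, so that $[F]\le C$. For $s\le t$, (13) and (14) give $[G_s^F]\le Ce^{-c(t-s)}$.

For $t<s\le T$, fix the spikes in $(t,s)$. By Lemma 13, $D_sF$ is then a function of $V_{s-}$ with $\|\cdot\|_*$-norm at most $C$. The map $V_t\mapsto V_{s-}$ does not increase $\rho$. So $G_s^F$ is a bounded multiple of a function $G$ of the form just considered, and $[G_s^F]\le C$.

Hence $[[F]]\le C$, and Proposition 11 gives
$$\|\mathrm{Law}(W^1)-\mu_W\|\le C/N.\tag{16}$$

### 5.3 The entropy of a window

Times $t<a_*$ are covered by Theorem 1, so let $t\ge a_*$. By Theorem 4 and (16), it remains to prove
$$\mathrm{KL}\big(\mathrm{Law}(W^1,\dots,W^N)\,\big|\,\mu_W^{\otimes N}\big)\le C.\tag{17}$$

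Put $\mathcal K(s)=\mathrm{KL}(P_s^{N,N}|\mu_s^{\otimes N})$. By (B2), $f(v,X_s)\le(\Lambda/\sigma)f(v,x_s)$, so (10) holds with equality for the network. Then (11), Lemma 12 and (15) give
$$\mathcal K(0)=0,\qquad\mathcal K(T)-\mathcal K(s)\le C(T-s).\tag{18}$$
We must show that entropy produced long before $t$ contributes little to (17). We first do this for one neuron.

Let $n_*=\lceil t\rceil$ and $s_n=(t-n)_+$ for $0\le n\le n_*$. Let $Q$ be any law of $\omega_{\le T}$ with $\mathrm{KL}(Q|\mu_T)<\infty$. Let $Q_n$ be the law that follows $Q$ up to $s_n$ and continues with rate $\ell$. Put $Q_{n_*+1}=\mu_T$ and $\mathcal E_n(Q)=\mathrm{KL}(Q|Q_n)$. Write $Q_W$ for the law of $W$ under $Q$.

**Lemma 14.** There are $C,c>0$, independent of $Q$ and $t$, such that
$$\mathrm{KL}(Q_W|\mu_W)\le C\,\Sigma,\qquad\Sigma:=\sum_{n=0}^{n_*+1}e^{-cn}\mathcal E_n(Q).$$

*Proof. Step 1: loss of memory in $L^2$.* Given $V_t$, the density of a configuration $t_1<\dots<t_j$ of $W$ is
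$$\exp\Big(-\int_t^Tf(V_u,x_u)du\Big)\prod_{i=1}^jf(V_{t_i-},x_{t_i}).$$
It is at most $\Lambda^j\prod_{i\ge2}\chi(t_i-t_{i-1})$. If $A_t\ge a_*$, it is at least $e^{-\Lambda\tau}\sigma^j\prod_{i\ge2}\chi(t_i-t_{i-1})$. Moreover $\mu(A_t\ge a_*)\ge e^{-\Lambda a_*}$.

So, for $s\le t$, the law of $W$ given $V_s=v$ has a density $q_{s,v}$ with respect to $\mu_W$, and
$$q_{s,v}\le e^{\Lambda(a_*+\tau)}(\Lambda/\sigma)^{\#W}.$$
The number of spikes $\#W$ is dominated by a Poisson variable of mean $\Lambda\tau$. Hence $\|q_{s,v}\|_{L^4(\mu_W)}\le C$.

By both claims of Lemma 13, $\|q_{s,v}-q_{s,v'}\|_1\le Ce^{-c(t-s)}\rho(v,v')$. Hölder's inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ then gives, with a smaller $c$,
$$\|q_{s,v}-q_{s,v'}\|_2\le Ce^{-c(t-s)}\rho(v,v')^{1/3}.$$
Let $F=\phi(W)$, where $\phi$ is bounded and $\|\phi\|_{L^2(\mu_W)}\le1$. Since the jumps and $M_0$ are bounded, we conclude that
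$$|D_sF|\le Ce^{-c(t-s)}\quad(s\le t),\qquad|\mathsf K_0F-\mu F|\le Ce^{-ct}.\tag{19}$$

*Step 2: telescoping.* Put $R_n=\mathsf K_{s_n}F-\mathsf K_{s_{n+1}}F$ for $n<n_*$, and $R_{n_*}=\mathsf K_0F-\mu F$. Each $R_n$ is centred under $Q_{n+1}$. For $n<n_*$, Lemma 9 and (19) give
$$|R_n|\le Ce^{-cn}\big(\Lambda+Z((s_{n+1},s_n])\big).$$
Under $Q_{n+1}$, this count is dominated by a Poisson variable of mean $\Lambda$. So $\|R_n\|_{L^p(Q_{n+1})}\le Ce^{-cn}p$. By (19), this also holds for $n=n_*$.

Lemma 5 and the Cauchy–Schwarz inequality yield
$$|Q_0F-\mu F|=\Big|\sum_{n=0}^{n_*}QR_n\Big|\le C\sum_{n=0}^{n_*}e^{-cn}\Theta(\mathcal E_{n+1}(Q))\le C\,\Theta(\Sigma).$$
Let $q$ be the density of the law of $W$ under $Q_0$ with respect to $\mu_W$. Taking the supremum over $\phi$ gives $\|q-1\|_2\le C\Theta(\Sigma)$.

*Step 3: return to entropy.* By the Donsker–Varadhan inequality and data processing,
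$$\begin{aligned}\mathrm{KL}(Q_W|\mu_W)&=\mathrm{KL}(Q_W|q\mu_W)+Q_W\log q\\&\le2\,\mathrm{KL}(Q_W|q\mu_W)+\log\mu_W(q^2)\\&\le2\mathcal E_0(Q)+\log(1+C\Sigma+C\Sigma^2)\le C\Sigma.\qquad∎\end{aligned}$$

*Proof of (17).* We tensorise Lemma 14 by the chain rule, as is usual for strong data-processing inequalities. Let $Q^i$ be the conditional law of $\omega^i_{\le T}$ given $W^1,\dots,W^{i-1}$. By (18), it has finite relative entropy almost surely. The left side of (17) equals $\sum_i\mathbb E\,\mathrm{KL}(Q^i_W|\mu_W)$.

Let $n\le n_*$. Consider the conditional law of $\omega^i_{\le T}$ given $\omega^i_{\le s_n}$ and $W^1,\dots,W^{i-1}$. The number $\mathbb E\,\mathcal E_n(Q^i)$ is the mean entropy of this law relative to the continuation of $\omega^i_{\le s_n}$ with rate $\ell$.

By convexity, this number can only increase if we condition on the larger family
$$(\omega^j_{\le s_n})_{j\le N},\qquad\omega^1_{\le T},\dots,\omega^{i-1}_{\le T}.$$
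By the chain rule, the resulting quantities sum over $i$ to $\mathcal K(T)-\mathcal K(s_n)$. For $n=n_*+1$, the same argument without conditioning on any past gives $\mathcal K(T)$. In all cases, (18) yields
$$\sum_i\mathbb E\,\mathcal E_n(Q^i)\le C(n+\tau).$$
By Lemma 14, the left side of (17) is at most $C\sum_ne^{-cn}(n+\tau)\le C$. This proves (17).

Theorem 4 now gives $\|\mathrm{Law}(W^1,\dots,W^k)-\mathrm{Law}(W^1)^{\otimes k}\|\le Ck/N$. Together with (16), this proves (5) and completes the proof of Theorem 3. ∎

## References

* [AL] M. Arnese, D. Lacker, *Sharp propagation of chaos for mean field Langevin dynamics, control, and games*, arXiv:2603.10988.
* [AN] Z. Agathe-Nerine, *Long-term stability of interacting Hawkes processes on random graphs*, Electron. J. Probab. 28 (2023).
* [Be] W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).
* [Br] P. Brémaud, *Point Processes and Queues*, Springer, 1981.
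* [C1] J. Chevallier, *Mean-field limit of generalized Hawkes processes*, Stochastic Process. Appl. 127 (2017).
* [C2] J. Chevallier, *Fluctuations for mean-field interacting age-dependent Hawkes processes*, Electron. J. Probab. 22 (2017).
* [CST] J.-F. Chassagneux, L. Szpruch, A. Tse, *Weak quantitative propagation of chaos via differential calculus on the space of measures*, Ann. Appl. Probab. 32 (2022).
* [DFH] S. Delattre, N. Fournier, M. Hoffmann, *Hawkes processes on large networks*, Ann. Appl. Probab. 26 (2016).
* [DJ] M. Duerinckx, P.-E. Jabin, *Correlation estimates for Brownian particles with singular interactions*, preprint, 2025.
* [FS] C. Fonte, V. Schmutz, *Long time behavior of an age and leaky memory-structured neuronal population equation*, arXiv:2106.11110.
* [G] G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963).
* [HMS] M. Hairer, J. Mattingly, M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).
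* [HS] S. Heesen, W. Stannat, *Fluctuation limits for mean-field interacting nonlinear Hawkes processes*, arXiv:1912.10854.
* [J] J. Jacod, *Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales*, Z. Wahrsch. Verw. Gebiete 31 (1975).
* [KB] R. Kaas, J. M. Buhrman, *Mean, median and mode in binomial distributions*, Statist. Neerlandica 34 (1980).
* [KLLM] P. Keevash, N. Lifshitz, E. Long, D. Minzer, *Hypercontractivity for global functions and sharp thresholds*, J. Amer. Math. Soc. 37 (2024).
* [L] D. Lacker, *Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions*, arXiv:2105.02983.
* [LL] D. Lacker, L. Le Flem, *Sharp uniform-in-time propagation of chaos*, Probab. Theory Related Fields 187 (2023).
* [LZ] T. S. Lim, S. Zhang, *Entropic chaos of mixed mean-field jump processes*, arXiv:2511.22926.
* [RDL] M. B. Raad, S. Ditlevsen, E. Löcherbach, *Stability and mean-field limits of age dependent Hawkes processes*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020).
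* [RS] D. M. Ritzwoller, V. Syrgkanis, *Order-explicit linearization of high-dimensional U-statistics*, arXiv:2405.07860.
* [S] V. Schmutz, *Mean-field limit of age and leaky memory dependent Hawkes processes*, Stochastic Process. Appl. 149 (2022), 39–59.
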